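\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Spec{\mathcal{S}}
\newcommand\SYM{\mathfrak{S}}
\newcommand\NC{\operatorname{NC}}
\newcommand\NN{\operatorname{NN}}
\newcommand\Cr{\operatorname{Cr}}
\newcommand\Web{\operatorname{Web}}
\newcommand\id{\mathrm{id}}
\newcommand\qand{\quad\mbox{and}\quad}

\title[Joining cycles and the transition matrix]
{Joining cycles and the transition matrix between the Specht and web bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hwang, Jang and Oh proved that the entries of the transition matrix between
  the Specht and web bases count web permutations.
  We give a short proof of their theorem by reading off, from the cycles of a
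  permutation, the unique way to reach it by resolving crossings.
  Their characterization of web permutations by Andr\'e cycles also follows.
\end{abstract}

\maketitle

\section{Introduction and the main result}
This article concerns the irreducible representation \( \Spec^{(n,n)} \) of the
symmetric group \( \SYM_{2n} \), and the expansion of its Specht basis in its
web basis. Hwang, Jang and Oh~\cite{HJO} found a combinatorial formula for the
coefficients. Our purpose is to give a simpler proof of it.

Let \( T \) be a \( 2\times n \) array containing each element of
\( [2n]=\{1,\dots,2n\} \) once. Its \emph{tabloid} is the pair \( (R_1,R_2) \)
of its rows, regarded as sets. The \emph{polytabloid} \( v_T \) is the sum of
the \( 2^n \) tabloids obtained by flipping some columns of \( T \), with a
factor \( -1 \) for each flip. The polytabloids span \( \Spec^{(n,n)} \) over
\( \mathbb{C} \), and those for which \( T \) has increasing rows and columns
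form the \emph{Specht basis}; see \cite[Chapter~2]{Sag01}.

A \emph{matching} is a partition of \( [2n] \) into pairs, called arcs.
It is \emph{noncrossing} if it has no arcs \( \{p,r\},\{q,s\} \) with
\( p<q<r<s \), and \emph{nonnesting} if it has no arcs \( \{p,s\},\{q,r\} \)
with \( p<q<r<s \). We write \( \NC_{2n} \) and \( \NN_{2n} \) for these two
sets of matchings. The smaller end of an arc is an \emph{opener} and the larger
end is a \emph{closer}. A matching is nonnesting exactly when it pairs its
\( i \)th opener with its \( i \)th closer for all \( i \). Reading columns as
arcs, we may thus write the Specht basis as \( \{v_M : M\in\NN_{2n}\} \).

For indeterminates \( z_{1,p},z_{2,p} \) with \( p\in[2n] \), and a matching
\( M \), put
\[
  \Delta_{pq}=z_{1,p}z_{2,q}-z_{1,q}z_{2,p} \qand
  \Delta_M=\prod_{\{p<q\}\in M}\Delta_{pq}.
\]
These minors obey the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
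  \Delta_{pr}\Delta_{qs}=\Delta_{pq}\Delta_{rs}+\Delta_{ps}\Delta_{qr}.
\end{equation}
The group \( \SYM_{2n} \) acts on the span \( W_n \) of all \( \Delta_M \) by
permuting the second indices of the indeterminates. The set
\( \{\Delta_M : M\in\NC_{2n}\} \) is a basis of \( W_n \) \cite{KR84}, called
the \emph{web basis}. Let \( M_0=\{\{1,2\},\dots,\{2n-1,2n\}\} \), and let
\( \varphi:W_n\to\Spec^{(n,n)} \) be the isomorphism of modules with
\( \varphi(\Delta_{M_0})=v_{M_0} \), which is unique by Schur's lemma.
The \emph{transition matrix} \( (a_{MM'}) \) is defined by
\[
  v_M=\sum_{M'\in\NC_{2n}}a_{MM'}\,\varphi(\Delta_{M'})\qquad(M\in\NN_{2n}).
\]

The map \( \varphi \) is easy to exhibit. Sending a tabloid \( (R_1,R_2) \) to
\( \prod_{p\in R_1}z_{1,p}\prod_{q\in R_2}z_{2,q} \) defines an injective
equivariant linear map. It takes \( v_T \) to the product of the minors
\( \Delta_{pq} \) over the columns of \( T \), where \( p \) is the top entry
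and \( q \) the bottom entry. It therefore maps \( \Spec^{(n,n)} \) onto
\( W_n \) and each \( v_M \) to \( \Delta_M \), and its inverse is
\( \varphi \). We recover an observation of Rhoades~\cite{Rho19}:
\begin{equation}\label{eq:expansion}
  \Delta_M=\sum_{M'\in\NC_{2n}}a_{MM'}\,\Delta_{M'}\qquad(M\in\NN_{2n}).
\end{equation}

Russell and Tymoczko~\cite{RT19} showed that the transition matrix is
unitriangular and conjectured that its entries are nonnegative. Rhoades proved
this conjecture, and Im and Zhu~\cite{IZ} determined which entries are
positive. Hwang, Jang and Oh then applied \eqref{eq:plucker} to matchings drawn
in a square grid, one crossing at a time. The final drawings are indexed by a
set \( \Web_n\subseteq\SYM_n \) of \emph{web permutations}. We recall this
procedure in Section~\ref{sec:grid}, along with the Dyck paths \( D(M) \),
\( D(\sigma) \) and the noncrossing matching \( M(\sigma) \) that appear in
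their result.

\begin{thm}[{\cite[Theorem~1.2 and Proposition~2.1]{HJO}}]\label{thm:main}
  The set \( \Web_n \) is independent of the choices made in resolving
  crossings, and the procedure produces each of its elements once.
  For all \( M\in\NN_{2n} \) and \( M'\in\NC_{2n} \),
  \[
    a_{MM'}=\bigl|\{\sigma\in\Web_n : D(\sigma)\subseteq D(M),\
    M(\sigma)=M'\}\bigr|.
  \]
\end{thm}

The proof in \cite{HJO} starts with the independence statement. Two orders of
resolution are connected by a sequence of interchanges, and two resolutions are
checked, case by case, to commute. The formula is deduced from this. A separate
argument, which also needs an inductive lemma on merging cycles, shows that web
permutations are the products of disjoint Andr\'e cycles. Later
work~\cite{XZ,DLP} builds on these results, and we know of no other proof of
them. Nakamigawa~\cite{Nak16} had shown that the resulting multiset of
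\emph{matchings} is independent of the order. This is a weaker statement,
since different web permutations can have the same matching.

Our proof never compares two orders of resolution. We write each cycle of a
permutation \( \sigma \) as a word starting with its smallest letter, and show
that a web permutation \( \sigma \) is reached by the following rule, whichever
crossings are presented:
\begin{quote}
  \emph{switch the crossing \( (i,j) \) if \( j \) immediately follows \( i \)
  in one of these words, and smooth it otherwise.}
\end{quote}
That the rule does end at \( \sigma \) comes down to two inequalities
(Lemma~\ref{lem:key}). This gives all parts of Theorem~\ref{thm:main} at once.
It replaces the commutation argument, and it also makes the merging lemma
unnecessary.

The grid model is entirely due to Hwang, Jang and Oh. So is the observation
that switching concatenates two cycles, which they make for the row-by-row
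order in the proof of \cite[Theorem~3.4]{HJO}. What we add is that this holds
in every order, together with Lemma~\ref{lem:key} and the resulting proof.
The rule itself imitates the familiar way in which a spanning tree selects a
branch of the deletion--contraction recursion for a graph.

The article has two further sections.
Section~\ref{sec:grid} recalls the model and, for completeness, checks that it
computes \( \Delta_M \). Section~\ref{sec:char} contains the new argument and
the application to Andr\'e cycles.

\section{Grid configurations and resolution trees}\label{sec:grid}
In this section, we review the construction of \cite[Section~2]{HJO} and verify
its two basic properties.

In the square \( [0,n]^2 \), let \( (i,j) \) be the cell in column \( i \) from
the left and row \( j \) from the bottom. For \( \sigma\in\SYM_n \), put a
\emph{mark} in each cell \( (i,\sigma(i)) \), and draw two lines from it to the
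boundary, one leftward and one upward. The lines cross in the cells of
\[
  \Cr(\sigma)=\{(i,j) : \sigma(i)<j \mbox{ and } i<\sigma^{-1}(j)\},
\]
none of which is marked. For \( E\subseteq\Cr(\sigma) \), the \emph{grid
configuration} \( G(\sigma,E) \) is obtained by redrawing each cell of \( E \)
as an \emph{elbow}, which connects the left side of the cell to the bottom and
the top to the right side. The \emph{crossings} of \( G(\sigma,E) \) are the
cells of \( \Cr(\sigma)\setminus E \). Label the ends of the lines
\( 1,\dots,2n \), going up the left side of the square and then rightward along
the top. The strands then define a matching \( M(\sigma,E) \). The matching
\( M(\sigma):=M(\sigma,\Cr(\sigma)) \) is noncrossing, since its strands are
disjoint.

A \emph{Dyck path} goes from \( (0,0) \) to \( (n,n) \) by unit north and east
steps and stays weakly above the diagonal. We order Dyck paths by inclusion of
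the regions below them. The \( t \)th step of the path \( D(M) \) is north if
\( t \) is an opener of \( M \), and east otherwise. Let \( E(M) \) be the set
of cells above \( D(M) \), so that \( E(M)\subseteq\Cr(\id) \). The path
\( D(\sigma) \) is the smallest Dyck path that has all marks of \( \sigma \)
below it. Thus
\begin{equation}\label{eq:dyck}
  D(\sigma)\subseteq D(M)\iff E(M)\mbox{ contains no mark of }\sigma.
\end{equation}

We say that \( (x,y) \) is \emph{northwest} of \( (i,j) \), and \( (i,j) \) is
\emph{southeast} of \( (x,y) \), if \( x\le i \) and \( y\ge j \). A crossing is
\emph{maximal} if no other crossing is northwest of it. Let \( c=(i,j) \) be a
maximal crossing of \( G(\sigma,E) \), and let \( (i,h) \) and \( (k,j) \) be
the marks below it and to its right. There are two ways to resolve \( c \),
shown in Figure~\ref{fig:resolve}. \emph{Smoothing} gives
\( G(\sigma,E\cup\{c\}) \). \emph{Switching} gives \( G(\sigma',E) \), where
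\( \sigma' \) is obtained by moving these two marks to \( (i,j) \) and
\( (k,h) \).

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \foreach \x in {0,5,10}{
      \node[left] at (\x,0) {$p$};
      \node[left] at (\x,1) {$q$};
      \node[above] at (\x+1,2) {$r$};
      \node[above] at (\x+2,2) {$s$};
    }
    \draw (0,0)--(1,0)--(1,2);
    \draw (0,1)--(2,1)--(2,2);
    \fill (1,0) circle (0.08);
    \fill (2,1) circle (0.08);
    \node[above left] at (1,1) {\scriptsize $c$};
    \node[below] at (1,0) {\scriptsize $(i,h)$};
    \node[below] at (2,1) {\scriptsize $(k,j)$};
    \node at (3.4,1) {$=$};
    \draw (5,0)--(6,0)--(6,0.7) arc (0:90:0.3)--(5,1);
    \draw (6,2)--(6,1.3) arc (180:270:0.3)--(7,1)--(7,2);
    \fill (6,0) circle (0.08);
    \fill (7,1) circle (0.08);
    \node at (8.3,1) {$+$};
    \draw (10,1)--(11,1)--(11,2);
    \draw (10,0)--(12,0)--(12,2);
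    \fill (11,1) circle (0.08);
    \fill (12,0) circle (0.08);
  \end{tikzpicture}
  \caption{A crossing, its smoothing and its switching. Dots are marks.}
  \label{fig:resolve}
\end{figure}

A \emph{resolution tree} of \( M\in\NN_{2n} \) is grown from the root
\( G(\id,E(M)) \) as follows. At each node that has a crossing, choose any
maximal crossing, and take its smoothing and its switching as the two children.
Choices at different nodes need not be related. Every leaf has the form
\( G(\sigma,\Cr(\sigma)) \). For \( M=\{\{i,n+i\}:i\in[n]\} \) the root is
\( G(\id,\emptyset) \), and the permutations at the leaves are by definition
the \emph{web permutations}.

For a node \( G(\sigma,E) \), let \( S \) be the set of cells switched on the
way from the root. Let \( Y \) be the set of cells that are northwest of some
cell of \( E\cup S \).

\begin{lem}\label{lem:frozen}
  At every node, \( E\subseteq\Cr(\sigma) \), the cells of \( S \) are marked,
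  and \( Y \) contains no crossing. Resolution trees are well defined and
  finite.
\end{lem}
\begin{proof}
  At the root, \( S=\emptyset \) and \( Y=E=E(M) \). Resolving a maximal
  crossing \( c \) adds to \( Y \) the cells northwest of \( c \), and \( c \)
  was the only crossing in the enlarged set. Either operation removes this
  crossing and alters only cells southeast of \( c \). Since \( c\notin Y \),
  the only such cell in the enlarged set is \( c \). So the three properties
  persist. The tree is finite because \( Y \) grows at each step.
\end{proof}

\begin{lem}\label{lem:sum}
  For any resolution tree of \( M \), we have
  \( \Delta_M=\sum\Delta_{M(\sigma)} \), where the sum is over its leaves
  \( G(\sigma,\Cr(\sigma)) \).
\end{lem}
\begin{proof}
  At any node, \( Y \) is the region above a path \( P \) of north and east
  steps from \( (0,0) \) to \( (n,n) \). All elbows lie in \( Y \), so the two
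  lines from a mark outside \( Y \) run straight to the north step of \( P \)
  in its row and the east step of \( P \) in its column. They continue through
  \( Y \) to the boundary, moving only left and up. As \( Y \) has no crossing,
  all these lines reach the boundary in the order in which they meet \( P \).

  At the root, \( P=D(M) \) and every step is met, so the \( t \)th step leads
  to the label \( t \). The mark \( (i,i) \) therefore connects the \( i \)th
  opener of \( M \) to the \( i \)th closer, and the matching of the root is
  \( M \).

  When a crossing \( (i,j) \) is resolved, it lies outside \( Y \), so \( P \)
  traverses row \( h \), row \( j \), column \( i \) and column \( k \) in this
  order. These four steps lead to labels \( p<q<r<s \), and neither operation
  changes anything in \( Y \). Hence smoothing replaces the arcs
  \( \{p,r\},\{q,s\} \) by \( \{p,q\},\{r,s\} \), switching replaces them by
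  \( \{p,s\},\{q,r\} \), and the other arcs are kept. By \eqref{eq:plucker},
  the polynomial \( \Delta_{M(\sigma,E)} \) of a node is the sum of those of
  its children.
\end{proof}

\section{Characterization of the leaves}\label{sec:char}
In this section, we list the leaves of an arbitrary resolution tree and deduce
Theorem~\ref{thm:main}.

We write each cycle of \( \sigma\in\SYM_n \), including each fixed point, as a
word beginning with its smallest letter. A cell \( (i,j) \) is a \emph{link} of
\( \sigma \) if \( j \) immediately follows \( i \) in one of these words.
Every link is marked, and the set \( L(\sigma) \) of links determines
\( \sigma \). Column \( i \) has no link exactly when \( i \) ends its cycle,
and row \( j \) has no link exactly when \( j \) begins its cycle.

\begin{defn}
  A \emph{join} replaces two cycles \( u \) and \( v \) satisfying
  \begin{equation}\label{eq:join}
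    \min u<\min v \qand \max u<\max v
  \end{equation}
  by their concatenation \( uv \). Let \( J_n \) be the set of permutations
  that can be obtained from \( \id\in\SYM_n \) by a sequence of joins.
\end{defn}

By induction, every cycle of a permutation in \( J_n \) ends with its largest
letter. A join thus keeps all existing links and adds the single link
\( (\max u,\min v) \). For example, the joins
\[
  (1)(2)(3)(4)\to(13)(2)(4)\to(13)(24)\to(1324)
\]
add the links \( (1,3) \), \( (2,4) \) and \( (3,2) \).

\begin{lem}\label{lem:join}
  At every node \( G(\sigma,E) \) of a resolution tree, \( \sigma\in J_n \) and
  \( L(\sigma) \) is the set \( S \) of switched cells.
\end{lem}
\begin{proof}
  This holds at the root and is unaffected by smoothing. Suppose that we switch
  a crossing \( (i,j) \). The marks in its column and row are southeast of it,
  so by Lemma~\ref{lem:frozen} they are not in \( S=L(\sigma) \). Hence \( i \)
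  ends a cycle \( u \) and \( j \) begins a cycle \( v \). The inequalities
  \( \sigma(i)<j \) and \( i<\sigma^{-1}(j) \) are now exactly \eqref{eq:join};
  in particular \( u\ne v \). The new permutation sends the last letter of each
  of \( u,v \) to the first letter of the other. So the switch is a join, and
  it adds the link \( (i,j) \).
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
  If \( \sigma,\tau\in J_n \) and \( L(\tau)\subsetneq L(\sigma) \), then some
  link of \( \sigma \) lies in \( \Cr(\tau) \).
\end{lem}
\begin{proof}
  Build \( \sigma \) by joins. Consider the first join, say of \( u \) and
  \( v \), that adds a link \( (i,j)\notin L(\tau) \). All earlier links belong
  to \( L(\tau) \), so each of \( u \) and \( v \) is contained in a cycle of
  \( \tau \). Since \( L(\tau)\subseteq L(\sigma)\setminus\{(i,j)\} \), there is
  no link of \( \tau \) in column \( i \) or row \( j \). Thus \( \tau(i) \) is
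  the smallest letter of the cycle of \( \tau \) containing \( u \), and
  \( \tau^{-1}(j) \) is the largest letter of the one containing \( v \).
  Therefore
  \[
    \tau(i)\le\min u<\min v=j \qand i=\max u<\max v\le\tau^{-1}(j),
  \]
  that is, \( (i,j)\in\Cr(\tau) \).
\end{proof}

\begin{thm}\label{thm:leaves}
  In any resolution tree of \( M\in\NN_{2n} \), the permutations at the leaves
  are exactly the \( \sigma\in J_n \) with \( D(\sigma)\subseteq D(M) \), and
  each occurs once.
\end{thm}
\begin{proof}
  Given such a \( \sigma \), walk down from the root, switching the chosen
  crossing if it is a link of \( \sigma \) and smoothing it otherwise. We reach
  a leaf \( G(\tau,\Cr(\tau)) \). By Lemma~\ref{lem:join}, \( \tau\in J_n \)
  and \( L(\tau)\subseteq L(\sigma) \). The set \( \Cr(\tau) \) consists of
  \( E(M) \) and the smoothed cells, so by \eqref{eq:dyck} and our rule it
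  contains no link of \( \sigma \). Lemma~\ref{lem:key} gives
  \( \tau=\sigma \).

  Conversely, let \( G(\sigma,\Cr(\sigma)) \) be any leaf. Then
  \( \sigma\in J_n \) by Lemma~\ref{lem:join}, and
  \( D(\sigma)\subseteq D(M) \) because \( E(M)\subseteq\Cr(\sigma) \). On the
  way to this leaf, the switched cells are links of \( \sigma \), while the
  smoothed cells lie in \( \Cr(\sigma) \) and are not. So it is the leaf
  reached by the walk above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  When \( E(M)=\emptyset \), Theorem~\ref{thm:leaves} says that every
  resolution tree produces the elements of \( J_n \), once each. Thus
  \( \Web_n=J_n \), whatever choices are made. For an arbitrary
  \( M\in\NN_{2n} \), Lemma~\ref{lem:sum} and Theorem~\ref{thm:leaves} give
  \[
    \Delta_M=\sum_{\sigma\in\Web_n,\ D(\sigma)\subseteq D(M)}\Delta_{M(\sigma)}.
  \]
  Comparing coefficients with \eqref{eq:expansion} finishes the proof.
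\end{proof}

For example, \( J_3=\{(1)(2)(3),\,(1)(23),\,(12)(3),\,(123),\,(13)(2)\} \).
If \( M=\{\{1,3\},\{2,5\},\{4,6\}\} \), then \( E(M)=\{(1,3)\} \) excludes only
the last permutation. The other four give, in order, the terms of
\[
  \Delta_{13}\Delta_{25}\Delta_{46}
  =\Delta_{12}\Delta_{34}\Delta_{56}+\Delta_{12}\Delta_{36}\Delta_{45}
  +\Delta_{14}\Delta_{23}\Delta_{56}+\Delta_{16}\Delta_{23}\Delta_{45}.
\]

As an application, we recover the second main result of \cite{HJO}.
\emph{Andr\'e permutations}~\cite{FS73} are words with distinct letters, defined
by recursion. The empty word is one. A nonempty word \( w=xmy \), where
\( m=\min w \), is one if \( x \) and \( y \) are and \( \max w \) does not lie
in \( x \). A cycle is an \emph{Andr\'e cycle} if deleting its first letter
leaves an Andr\'e permutation. In terms of cycles, the recursion says that
fixed points are Andr\'e cycles, and that
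\begin{itemize}
  \item[(\( * \))] a longer cycle is an Andr\'e cycle if and only if it is the
  join \( uv \) of two Andr\'e cycles, where \( \min v \) is the second
  smallest letter of \( uv \).
\end{itemize}
Indeed, for the cycle \( axmy \) with first letter \( a \), take \( u=ax \) and
\( v=my \).

\begin{cor}[{\cite[Theorem~3.4]{HJO}}]
  The set \( \Web_n \) consists of the permutations all of whose cycles are
  Andr\'e cycles.
\end{cor}
\begin{proof}
  By \( (*) \) and induction, every such permutation lies in \( J_n=\Web_n \).
  For the converse we use, as in \cite{HJO}, the tree that always chooses the
  leftmost crossing in the highest row containing one. A resolution alters no
  higher row, so along each branch the links are added in decreasing rows.
  When \( u \) and \( v \) are joined, the new link is in row \( \min v \).
  Every letter of \( u \) after the first is the row of an earlier link, and so
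  exceeds \( \min v \). Hence \( \min v \) is the second smallest letter of
  \( uv \), and by \( (*) \) only Andr\'e cycles are ever formed.
\end{proof}

\end{document}
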